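# Completed Asymptotic Bound-state Model with Error Bounds for Feshbach Resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** The asymptotic bound-state model (ABM) predicts Feshbach resonances from a few molecular levels, but it omits the continuum and has no error estimate. We show that the exact coupled-channel secular matrix equals the ABM matrix minus a closed-form continuum term and a remainder with an explicit bound. This gives guaranteed intervals for the scattering length and for resonance positions and widths, including overlapping resonances. When the spin energies are smaller than the short-range level spacing, five parameters leave an error of second order in the short-range corrections. A solvable example proves that frame transformations based on singlet and triplet phase shifts, including energy-dependent ones, can be wrong at first order. With further overlap integrals the intervals shrink geometrically, for general potentials with a common tail.

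## I. Introduction

Experiments with ultracold atoms use magnetic Feshbach resonances to set the scattering length [1]. Resonance positions and widths follow from coupled-channel equations, provided that accurate singlet and triplet potentials are known. Often they are not. One then needs a model with a few parameters, and one would like to know how far those parameters determine the resonances.

The ABM of Wille *et al.* [2] and Tiecke *et al.* [3] diagonalizes the Hamiltonian in a basis of singlet and triplet bound states. Its dressed version represents the open channel by one pole. The widths so obtained for ⁶Li-⁴⁰K are too small, typically by a factor of two [3]. Later versions add a virtual state, following Ref. [4], or combine both kinds of pole phenomenologically [5].

Multichannel quantum defect theory treats the long-range motion exactly. With a frame transformation (FT), it needs only singlet and triplet phase shifts at short range [6–8]. This works very well for light atoms [5]. It becomes less reliable for heavy ones, even with energy-dependent phases [9]. The adiabatic accumulated phase method includes short-range spin mixing approximately, but still integrates coupled equations [10]. None of these models comes with an error bound. Rigorous results on the location of resonances exist for a two-channel model [11].

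In this paper we complete the ABM so that its error is bounded, and so that it is one order more accurate than an FT. No coupled equations have to be integrated. The tools are established ones: the R-matrix division of space [12], embedding of the outer region [13], error bounds from residuals [14], level counting by matrix inertia [15], and eigenvector perturbation bounds [16]. What is new, to our knowledge, is that the correction and its error bound close on five ABM-type parameters, the resulting intervals for positions and widths, and the proof that an FT cannot reach the same order.

Section II presents the model and the bounds on positions. Section III compares it with frame transformations. Section IV treats widths, and Sec. V summarizes the results and their limits.

## II. Completed Asymptotic Bound-state Model

### A. Overview

We set $\hbar^2/2\mu=1$ and fix the partial wave $l$ and the spin projection $M_F$. The spin space has dimension $N$, and

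$$
H=\sum_S\Big[-\frac{d^2}{dr^2}+V_S(r)\Big]P_S+D(B). \tag{1}
$$

Here $P_S$ projects on total electron spin $S$, and $V_S$ includes the centrifugal term. The matrix $D$ is the hyperfine and Zeeman energy measured from the entrance threshold. Its eigenvectors are the channels $|c\rangle$, with eigenvalues $D_c$. We assume the following.

1. Each $V_S$ is real, bounded below and locally bounded for $r>0$. Wave functions obey the regular (Friedrichs) condition at $r=0$.
2. Beyond a radius $R$, all $V_S$ equal $v(r)+l(l+1)/r^2$, with $\int_R^\infty r^2|v|\,dr<\infty$.
3. The entrance channel $|o\rangle$ is the lowest one and is nondegenerate, so that $D_o=0$.

Take one real normalized bound state $\psi_S$ of each potential, with energy $\epsilon_S$. Choose $R$ such that $u_S=\psi_S(R)\neq0$. The full and inner overlaps are

$$
\eta_{SS'}=\int_0^\infty\psi_S\psi_{S'}\,dr,\qquad g_{SS'}=\int_0^R\psi_S\psi_{S'}\,dr. \tag{2}
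$$

The secular matrix of Ref. [3] at energy $E$ is

$$
M_{\rm ABM}=\sum_{SS'}\eta_{SS'}P_S\Omega P_{S'},\qquad \Omega=D-E+\sum_S\epsilon_SP_S. \tag{3}
$$

Let $\omega=\|\Omega\|$. Let $\gamma$ be a lower bound, for all $S$, on the distance from $\epsilon_S$ to the levels of $V_S$ confined by a wall at $R$.

The simplest form of our result holds for $\omega<\gamma$. The exact bound states of $H$ are then given by $\det M=0$, where $M$ is the $N\times N$ matrix

$$
M=M_{\rm ABM}-\Sigma-\mathcal E. \tag{4}
$$

With $E_c=E-D_c$, the continuum term is

$$
\Sigma=-\sum_{S,S',c}u_Su_{S'}(E_c-\epsilon_S)(E_c-\epsilon_{S'})\,y[\epsilon_S,\epsilon_{S'},E_c]\;P_S|c\rangle\langle c|P_{S'}. \tag{5}
$$

The function $y$ depends only on the tail, and square brackets denote divided differences. The remainder obeys the matrix inequalities

$$
-C_0\le\mathcal E\le C_0,\qquad C_0=\frac1{\gamma-\omega}\sum_{SS'}g_{SS'}P_S\Omega^2P_{S'}. \tag{6}
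$$

The two small quantities are the inner probability $g=\max_S g_{SS}$ and $\lambda=\omega/\gamma$. The term $\Sigma$, which the ABM omits, does not vanish with $g$. An FT leaves an error of order $g\omega$ (Sec. III), whereas $\mathcal E$ is of order $g\omega\lambda$.

Sections II B to II E prove a more general statement. It removes the restriction on the confined levels and reaches any order in $\lambda$.

### B. Long-range part

For $E<0$, let $f(E,r)$ be the decaying solution in the tail. At $E=0$, take its limit, which behaves as $r^{-l}$. Define

$$
y(E)=-\frac{f'(E,R)}{f(E,R)},\qquad Y=\sum_cy(E_c)|c\rangle\langle c|.
$$

For a van der Waals tail, $f$ is known analytically [17].

The poles of $y$ are the levels of the tail with a wall at $R$. We call $(E,B)$ *regular* if $f(E_c,R)\ne0$ for every $c$. An irregular point has no physical meaning and can be made regular by changing $R$.

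The Wronskian identity gives

$$
\int_R^\infty\frac{f(E,r)f(E',r)}{f(E,R)f(E',R)}\,dr=-y[E,E']. \tag{7}
$$

In particular, $y$ decreases between its poles. By the continuity of the Jost solution, it is continuous as $E\uparrow0$ if $f(0,R)\neq0$.

For $l=0$ we need two zero-energy solutions. The first, $\chi=f(0,\cdot)$, tends to 1 at infinity. The second, $j$, vanishes at $R$ and approaches $r-a_R$, which defines $a_R$. Their Wronskian gives $j'(R)=1/\chi(R)$.

A *threshold state* is a nonzero solution of $H\Psi=0$, regular at the origin, whose channel components beyond $R$ are multiples of $f(-D_c,r)$. The fields at which such states exist are the resonance positions.

### C. Short-range part

On $0<r<R$, with zero boundary values, define

$$
L=\sum_S\Big[-\frac{d^2}{dr^2}+V_S-\epsilon_S\Big]P_S.
$$

This operator has a discrete spectrum and does not depend on $B$. In this region $H-E$ acts as $L+\Omega$.

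Now choose **any** $\gamma>\omega$. Let $\Pi$ project on the finitely many eigenstates of $L$ with eigenvalue in $(-\gamma,\gamma)$, and let $Q=1-\Pi$. Let $G$ be the inverse of $L$ on the range of $Q$, extended by zero. Then $\|G\|\le1/\gamma$. The case of Sec. II A is $\Pi=0$.

A model vector $X=(x,\xi)$ consists of a spin vector $x$ and a function $\xi$ in the range of $\Pi$. It represents the inner wave function

$$
\Phi X=\sum_S\psi_S(r)P_Sx+\xi(r). \tag{8}
$$

The value of this function at $R$ is $Ux$, where $U=\sum_Su_SP_S$. In general we put $g=\|\Phi\|^2$. This is at most 2, and it equals $\max_Sg_{SS}$ when $\Pi=0$.

Define the finite Hermitian matrices $M_n$ by

$$
X^\dagger M_0X=x^\dagger\Big[UYU+\sum_Su_S\psi_S'(R)P_S\Big]x+\langle\xi|L|\xi\rangle+\langle\Phi X|\Omega|\Phi X\rangle, \tag{9}
$$

$$
M_n=M_0+\sum_{k=1}^n\Phi^\dagger\Omega(-G\Omega)^k\Phi. \tag{10}
$$

Write $\nu(A)$ for the number of negative eigenvalues of $A$. Let $n_{\rm in}$ be the number of eigenvalues of $L$ at or below $-\gamma$. Let $n_{\rm out}$ be the number of poles of $y$ below $-D_c$, summed over $c$.

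**Result 1.** *At regular points with $E\le0$ and $\lambda<1$, the limit $M=\lim_nM_n$ exists and has the following properties.*

*(a) The null vectors of $M$ correspond one-to-one to bound states for $E<0$, and to threshold states for $E=0$. The number of bound states below threshold is*

$$
\mathcal N(B)=n_{\rm in}+n_{\rm out}(B)+\nu\big(M(0,B)\big). \tag{11}
$$

*(b) For $l=0$ and invertible $M(0,B)$, the scattering length is*

$$
a(B)=a_R-w^\dagger M(0,B)^{-1}w,\qquad w=\big(U|o\rangle/\chi(R),\,0\big). \tag{12}
$$

*(c) The truncation error obeys*

$$
-C_n\le M-M_n\le C_n,\qquad C_n=\frac{\lambda^n}{\gamma-\omega}\,\Phi^\dagger\Omega^2\Phi. \tag{13}
$$

*Moreover, $\|M-M_n\|\le\delta_n$ and $\|\partial_B(M-M_n)\|\le\delta_n'$, where*

$$
\delta_n=\frac{g\,\omega\,\lambda^{n+1}}{1-\lambda},\qquad
\delta_n'=\frac{(n+2)\,g\,\|\partial_BD\|\,\lambda^{n+1}}{(1-\lambda)^2}. \tag{14}
$$

### D. Reduction of $H$

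We now prove Result 1. Put $T=Q(L+\Omega)Q$ on the range of $Q$, and $\rho=Q\Omega\Phi$.

*Error bounds.* Since $\|G\Omega\|\le\lambda<1$, the operator $T$ is invertible, with

$$
T^{-1}=\sum_{k\ge0}(-G\Omega)^kG.
$$

Comparison with Eq. (10) gives $M=M_0-\rho^\dagger T^{-1}\rho$ and

$$
M-M_n=-\Phi^\dagger\Omega\Big[\sum_{k\ge n}(-G\Omega)^kG\Big]\Omega\Phi.
$$

The bracket is Hermitian and has norm at most $\lambda^n/(\gamma-\omega)$. This proves Eq. (13) and the bound $\delta_n$.

The $k$th term contains $k+2$ factors of $\Omega$, and nothing else in it depends on $B$. Its derivative therefore has norm at most $(k+2)g\|\partial_BD\|\lambda^{k+1}$. Summing over $k\ge n$ gives the bound $\delta_n'$.

*Counting.* Let $E<0$. Any wave function $\Psi$ of finite energy splits uniquely as follows. Define $x$ by $\Psi(R)=Ux$. Inside, $\Psi-\sum_S\psi_SP_Sx$ vanishes at $R$. Call its $\Pi$ and $Q$ parts $\xi$ and $\zeta$, so that $\Psi=\Phi X+\zeta$. Outside, write

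$$
\Psi=F(r)Ux+\varphi,\qquad F(r)=\sum_c\frac{f(E_c,r)}{f(E_c,R)}|c\rangle\langle c|,
$$

so that $\varphi(R)=0$.

The functions $\psi_S$ and $f$ solve their radial equations. Integration by parts therefore produces the boundary terms in Eq. (9). The only cross term involving $\zeta$ or $\varphi$ that survives is $2\,{\rm Re}\langle\zeta|\rho X\rangle$. Completing the square with $\tilde\zeta=\zeta+T^{-1}\rho X$ gives

$$
\langle\Psi|H-E|\Psi\rangle=X^\dagger MX+\langle\tilde\zeta|T|\tilde\zeta\rangle+\langle\varphi|H_{\rm out}-E|\varphi\rangle. \tag{15}
$$

Here $H_{\rm out}$ is the outer Hamiltonian with a wall at $R$.

The variables $X$, $\tilde\zeta$ and $\varphi$ are independent. The number of levels below $E$ is thus $\nu(M)+\nu(T)+\nu(H_{\rm out}-E)$. The operator $Q(L+t\Omega)Q$ is invertible for all $0\le t\le1$, so no eigenvalue crosses zero along this path and $\nu(T)=n_{\rm in}$.

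To reach threshold, differentiate $M$ with respect to energy:

$$
\partial_EM=U(\partial_EY)U-(\Phi-T^{-1}\rho)^\dagger(\Phi-T^{-1}\rho)\le0.
$$

The first term acts only on $x$. Hence $M(E)$ decreases continuously to $M(0)$, and $\nu(M(E))=\nu(M(0))$ for small negative $E$. Also $\nu(H_{\rm out}-E)\to n_{\rm out}$. This proves Eq. (11).

*Matching.* Seek a solution equal to $\Phi X+\zeta$ inside and to $FUx+t\,j(r)|o\rangle$ outside. Take $t=0$ for a bound or threshold state, and $t=1$ for zero-energy $s$-wave scattering.

The $Q$ projection of the inner equation gives $\zeta=-T^{-1}\rho X$. The $\Pi$ projection says that the $\xi$ component of $MX$ vanishes. Multiplying the inner equation by $\sum_S\psi_SP_S$ and integrating by parts gives

$$
U\Psi'(R^-)=(MX)_x-UYUx. \tag{16}
$$

On the outer side, $\Psi'(R^+)=-YUx+t|o\rangle/\chi(R)$. The Schrödinger equation is therefore equivalent to $MX=tw$.

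For $t=0$ this completes the proof of (a). For $t=1$, the entrance component approaches $r-a_R+w^\dagger X$, which proves (b). ∎

### E. Free parameters

Let $\Pi=0$. Beyond $R$, the bound state $\psi_S$ is a multiple of $f(\epsilon_S,r)$. Thus $\psi_S'(R)=-u_Sy(\epsilon_S)$, and Eq. (7) gives

$$
g_{SS'}=\eta_{SS'}+u_Su_{S'}\,y[\epsilon_S,\epsilon_{S'}]. \tag{17}
$$

For any number $z$, we have $\sum_c z\,P_S|c\rangle\langle c|P_{S'}=z\,\delta_{SS'}P_S$. Using this in Eqs. (3) and (9), the coefficient of $P_S|c\rangle\langle c|P_{S'}$ in $M_{\rm ABM}-M_0$ is

$$
-u_Su_{S'}\big\{y(E_c)-y(\epsilon_S)-(E_c-\epsilon_S)\,y[\epsilon_S,\epsilon_{S'}]\big\}.
$$

The braces contain the remainder of linear interpolation, which equals $(E_c-\epsilon_S)(E_c-\epsilon_{S'})y[\epsilon_S,\epsilon_{S'},E_c]$. Hence $M_0=M_{\rm ABM}-\Sigma$. Together with Eq. (13) for $n=0$, this proves Eqs. (4)–(6).

For alkali atoms with a known tail, $M_0$ therefore has **five parameters** for each $l$:

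$$
\epsilon_0,\quad\epsilon_1,\quad u_0,\quad u_1,\quad\eta_{01}.
$$

The error matrix $C_0$ uses the same five numbers and the lower bound $\gamma$. They serve all fields with $\omega<\gamma$ and all values of $M_F$. Other vibrational levels need no extra basis states, because $y$ generates them.

The amplitudes $u_S$ can be traded for the singlet and triplet scattering lengths $a_S$. Applied to a single channel, Result 1 gives

$$
a_S=a_R-\frac{\chi(R)^{-2}}{y(0)-y(\epsilon_S)+(g_{SS}\epsilon_S+e_S)/u_S^2},\qquad |e_S|\le\frac{g_{SS}\epsilon_S^2}{\gamma-|\epsilon_S|}, \tag{18}
$$

provided that $|\epsilon_S|<\gamma$. The parameter set is thus the union of those of the ABM and the FT.

Higher orders add the numbers $\langle\psi_S|G_{S_1}\cdots G_{S_k}|\psi_{S'}\rangle$, where $G_S$ is the radial part of $G$ for spin $S$. There are six at $n=1$. If $\Pi\ne0$, the retained confined levels contribute their energies and similar overlaps. All these numbers are independent of the field.

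### F. Resonance positions

At $E=0$, define $M_n^\pm=M_n\pm C_n$. Let $\mathcal N^\pm$ and $a^\pm$ be given by Eqs. (11) and (12) with $M$ replaced by $M_n^\pm$. We call a regular field *certified* if both $M_n^\pm$ are invertible and $\mathcal N^+=\mathcal N^-$.

**Result 2.** *At every regular field,*

$$
\mathcal N^+\le\mathcal N\le\mathcal N^-. \tag{19}
$$

*At a certified field there is no threshold state, and for $l=0$*

$$
a^-\le a\le a^+. \tag{20}
$$

*If $\mathcal N$ differs by $k$ between two certified fields, at least $k$ threshold states lie between them, counted with multiplicity.*

To prove this, note that $M_n^-\le M\le M_n^+$ orders the eigenvalues of the three matrices. This gives Eq. (19). At a certified field it also shows that every matrix between $M_n^-$ and $M_n^+$ is invertible.

Along the straight segments from $M_n^-$ to $M$ and from $M$ to $M_n^+$, the matrix $A_t$ increases. Its inverse has derivative $-A_t^{-1}\dot A_tA_t^{-1}\le0$. Equation (12) then gives Eq. (20).

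Finally, $\mathcal N$ and the threshold states do not depend on $R$ or $\gamma$. Near any field we may therefore choose these so that Eq. (11) applies. It shows that $\mathcal N$ can change only where $M$ is singular, and by at most $\dim\ker M$. ∎

No resonance can hide in a certified range. The argument does not require resonances to be narrow or isolated, and the background scattering length may have either sign.

Equation (19) also covers a residual exchange interaction beyond $R$. Use the tail $\min_SV_S$ in $\mathcal N^-$ and the tail $\max_SV_S$ in $\mathcal N^+$. These replacements lower and raise $H$, respectively. The proof of Result 1 still applies to them, since it uses $\psi_S$ only for $r\le R$.

## III. Application to a Solvable System

An FT takes its short-range input from the singlet and triplet phase shifts, possibly at several energies [6–9]. We show that this input cannot give the accuracy of $M_0$.

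Take $l=0$, $v=0$ and two spin states $|0\rangle$ and $|1\rangle$. The closed channel is $|c\rangle=\sqrt p\,|0\rangle+\sqrt q\,|1\rangle$, with $p+q=1$ and $pq\neq0$. Its threshold $D_c$ plays the role of the field. Fix $\epsilon_S=-\kappa_S^2$ with $\kappa_0\ne\kappa_1$, and let $R=3b$.

In **system I**, $V_S=\epsilon_S-k^2$ on three steps of length $b$. Going outward, $k$ takes the values $\pi/b$, $2\pi/b$ and $k_S$. Here $k_S\cot k_Sb=-\kappa_S$, with $k_Sb\to\pi/2$ as $b\to0$. In **system II**, the first two steps of the singlet potential are interchanged.

**Result 3.** *As $b\to0$, the single-channel logarithmic derivatives of the two systems agree to $O(b^3)$ on any bounded energy range. Their resonance positions differ by*

$$
D_c^{\rm II}-D_c^{\rm I}=\frac58\,\frac{pq\,D_*^{5/2}}{\kappa_0\kappa_1}\,b+O(b^2),\qquad D_*=\Big(\frac p{\kappa_0}+\frac q{\kappa_1}\Big)^{-2}. \tag{21}
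$$

*The five-parameter matrix $M_0$ gives both positions to $O(b^3)$.*

In both systems $\psi_S$ has nodes at $b$ and $2b$. Its slope at these nodes has modulus $t_S=u_Sk_S/\sin k_Sb$. Hence

$$
\int_0^{2b}\psi_S^2\,dr=\frac{5t_S^2b^3}{8\pi^2}
$$

for either order of the steps. The two systems thus share $\epsilon_S$, $u_S$ and $g_{SS}$, with $u_S^2\to2\kappa_S$.

The cross overlap on $(0,2b)$ is $5t_0t_1b^3/8\pi^2$ in system I. In system II it vanishes, because $\sin(\pi r/b)$ and $\sin(2\pi r/b)$ are orthogonal on each step. Therefore

$$
g_{01}^{\rm I}-g_{01}^{\rm II}=\tfrac5{32}u_0u_1b+O(b^2). \tag{22}
$$

After rescaling $r$ by $b$, the operator $b^2L$ converges to a fixed operator. Its zero-energy solution does not vanish at $R$, so zero is not an eigenvalue. We may thus take $\Pi=0$ and $\gamma\propto b^{-2}$. Since $g=O(b)$, Eq. (14) gives $\delta_0=O(b^3)$ and $\delta_0'=O(b^3)$.

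Equation (16) involves only the inner region and holds for either sign of $E$. For one channel it gives the logarithmic derivative at $R$,

$$
-\kappa_S-(E-\epsilon_S)g_{SS}/u_S^2+O(b^3).
$$

This is the same for both systems, which proves the first statement.

At threshold, $y(E)=\sqrt{-E}$ gives

$$
U^{-1}MU^{-1}=\sqrt{D_c}\,|c\rangle\langle c|-\kappa_0P_0-\kappa_1P_1+O(b).
$$

The limiting matrix is singular at $D_c=D_*$, with null vector $z=(\sqrt p/\kappa_0,\sqrt q/\kappa_1)$. Since $\kappa_0\ne\kappa_1$, we have $\langle o|z\rangle\ne0$, so the resonance has nonzero width. The derivative of the matrix with respect to $D_c$ has expectation value $1/(2D_*^{3/2})$ in $z$. The root is therefore simple, and an $O(b^3)$ change of the matrix moves it by $O(b^3)$.

By Eq. (22), passing from I to II subtracts $\frac{5b}{32}(P_0DP_1+P_1DP_0)+O(b^2)$ from $U^{-1}MU^{-1}$. The leading term has expectation value $\frac{5b}{16}pqD_*/(\kappa_0\kappa_1)$ in $z$. Dividing by the derivative gives Eq. (21). ∎

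Now consider any prescription that depends only on the tail and on single-channel phases in a bounded energy range, with a Lipschitz constant independent of $b$. Energy-independent and energy-dependent FTs are of this kind. Such a prescription assigns the same position to both systems, up to $O(b^3)$. It is therefore wrong at order $b$ for at least one of them. The missing information is the Franck–Condon factor, which the ABM retains.

## IV. Feshbach Resonance Width

### A. Overview

Near an $s$-wave resonance, $a=-Z/(B-B_0)+O(1)$. In the usual notation, $Z=a_{\rm bg}\Delta B$. We bound $Z$, which remains well defined when resonances overlap.

Suppose that $M(0,B_0)$ has a one-dimensional kernel spanned by the unit vector $X$, and that the denominator below is nonzero. Equation (12) then gives the exact expression

$$
Z=\frac{|w^\dagger X|^2}{X^\dagger(\partial_BM)X}. \tag{23}
$$

A width can be much smaller than the uncertainty in the position. It therefore needs its own bound.

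Let $I$ be a closed interval of regular fields with $\lambda<1$. Let $\delta$ and $\delta'$ be the maxima of $\delta_n$ and $\delta_n'$ on $I$. Suppose that, throughout $I$, one eigenvalue $m(B)$ of $M_n(0,B)$ has modulus below some $\Gamma>\delta$, while all others have modulus at least $\Gamma$. Let $X_n$ be its unit eigenvector, and put

$$
\alpha=|w^\dagger X_n|,\qquad\theta=\delta/\Gamma,\qquad\sigma=\delta'+2\theta\max_I\|\partial_BM_n\|.
$$

**Result 4.** *Suppose that $|m'|>\sigma$ on $I$, and that $m$ takes values both below $-\delta$ and above $\delta$. Then $I$ contains exactly one threshold state. Its field obeys $|m(B_0)|\le\delta$. Moreover, $Zm'\ge0$ and*

$$
\frac{\big(\alpha-\sqrt2\,\theta\|w\|\big)_+^2}{|m'|+\sigma}\le|Z|\le\frac{\big(\alpha+\sqrt2\,\theta\|w\|\big)^2}{|m'|-\sigma}. \tag{24}
$$

*The bounds are evaluated at $B_0$, and $(\cdot)_+$ denotes the positive part.*

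Taking the extreme values of these bounds over the interval $|m|\le\delta$ gives an enclosure that uses only $M_n$ and the error bounds. The hypotheses require neighboring resonances to be resolved on the scale of the error. They need not be separated by more than their widths.

### B. Derivation of the bounds

Let $\tilde m$ be the eigenvalue of $M$ with the same index as $m$. By Weyl's inequality, $|\tilde m-m|\le\delta$, and all other eigenvalues of $M$ have modulus at least $\Gamma-\delta>0$. Hence $\tilde m$ changes sign in $I$. Each of its zeros is a simple eigenvalue of $M$ and satisfies $|m|\le\delta$.

At such a zero, let $X$ be the unit null vector. Then $\|M_nX\|\le\delta$. The component of $X$ orthogonal to $X_n$ therefore has norm at most $\theta$. With a suitable phase, it follows that

$$
\|X-X_n\|\le\sqrt2\,\theta,\qquad \|XX^\dagger-X_nX_n^\dagger\|_{\rm tr}\le2\theta,
$$

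where the second norm is the trace norm.

Since $m'=X_n^\dagger(\partial_BM_n)X_n$, these estimates and Eq. (14) give

$$
\big||w^\dagger X|-\alpha\big|\le\sqrt2\,\theta\|w\|,\qquad
\big|X^\dagger(\partial_BM)X-m'\big|\le\sigma.
$$

At every zero, $\tilde m'=X^\dagger(\partial_BM)X$ thus has the sign of $m'$, which is fixed on $I$. A continuous function with this property has at most one zero. Inserting the two estimates in Eq. (23) proves Eq. (24). ∎

The series (10) converges uniformly with its field derivatives. At any regular resonance for which Eq. (23) applies, the hypotheses therefore hold on a small interval for all large $n$. The enclosures of $B_0$ and $Z$ then shrink as $O(n\lambda^n)$, with $\lambda$ taken as its maximum on that interval.

### C. Comparison with the dressed ABM

A limiting case shows what the single-pole width formula misses. Take $\Pi=0$, neglect $g_{SS'}$, and let $\tau=y(\epsilon_0)-y(\epsilon_1)$ be small as $\epsilon_0\to\epsilon_1$. This limit is also contained in FT theory. Here

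$$
U^{-1}MU^{-1}=Y-y(\epsilon_1)-\tau P_0.
$$

Suppose that $-D_c$ crosses $\epsilon_1$ for one closed channel $c$, with $\mu_{\rm rel}=\partial_BD_c\ne0$. Suppose also that $y(-D_{c'})\ne y(\epsilon_1)$ in every other channel. The null vector is then $z=|c\rangle+O(\tau)$, and to leading order

$$
\langle o|z\rangle=\frac{\tau\langle o|P_0|c\rangle}{y(0)-y(\epsilon_1)},\qquad
z^\dagger(\partial_BY)z=-y'(\epsilon_1)\mu_{\rm rel}.
$$

To the same order, $\epsilon_0-\epsilon_1=\tau/y'(\epsilon_1)$. Equation (18) gives

$$
a_0-a_1=-\frac{\tau}{\chi(R)^2[y(0)-y(\epsilon_1)]^2}.
$$

The tail cancels when these are inserted in Eq. (23):

$$
\mu_{\rm rel}\,a_{\rm bg}\Delta B\simeq\mathcal K^2\,\frac{a_0-a_1}{\epsilon_0-\epsilon_1},\qquad
\mathcal K=(\epsilon_0-\epsilon_1)\,|\langle o|P_0|c\rangle|. \tag{25}
$$

To this order, $\mathcal K$ is the coupling used in Ref. [3]. That work has $\mathcal K^2/(2\kappa_P|\epsilon_P|)$ on the right-hand side, where $\epsilon_P=-\kappa_P^2$ is the bare entrance-channel level. Its widths should thus be multiplied by

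$$
\mathcal F=2\kappa_P|\epsilon_P|\,\frac{a_0-a_1}{\epsilon_0-\epsilon_1}. \tag{26}
$$

For a zero-range interaction, $a=1/\kappa$ and $\mathcal F\to1$. For a van der Waals tail this is not so.

For ⁶Li-⁴⁰K we use the scattering lengths 52.1 and 63.5 bohr [2] and the binding energies 713 and 425 MHz [3]. At the $M_F=5$ resonance near 115 G, the Breit–Rabi formula gives an entrance-channel singlet fraction of 0.47. Then $|\epsilon_P|/h=560$ MHz, $\kappa_P=0.040$ bohr⁻¹ and $\mathcal F\approx1.8$. The dressed width of 0.91 G becomes about 1.6 G, compared with the coupled-channel value of 1.82 G quoted in Ref. [3].

The other tabulated resonances have nearly triplet entrance channels, for which $\mathcal F\approx1.2$–$1.3$. This correction has the right direction but is mostly too small. These numbers are leading-order estimates and not bounds, since the splitting in ⁶Li-⁴⁰K is not small. Equations (23) and (24) retain it to all orders.

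## V. Summary and Conclusion

We have derived the exact difference between the ABM and the coupled-channel problem. It consists of the continuum term (5) and a remainder bounded by Eq. (6). The completed model encloses the number of bound states and the resonance positions in any partial wave. For $s$ waves it also encloses the scattering length and the widths.

With five parameters its error is of order $g\omega\lambda$. Frame transformations in general leave an error of order $g\omega$. Each further order gains a factor $\lambda$, and $\lambda<1$ can always be arranged by retaining finitely many confined levels.

The bounds refer to the Hamiltonian (1) with exact input parameters. They do not include uncertainties in those parameters, dipolar couplings, or decay to lower channels. We have not evaluated the enclosures numerically for a real atom pair.

Gao *et al.* [7] noted that an improvement on the FT should also account for the dependence of the hyperfine coupling on distance. Results 1, 2 and 4 allow this inside $R$. Their proofs are unchanged if $\Omega$ depends on $r$ there, with $\omega=\sup_r\|\Omega(r)\|$ and a field-independent added coupling. The only cost is additional overlap integrals.
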